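\documentclass[10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheorem}[1]{\renewcommand{\reptitle}{Theorem~\ref{#1}}\begin{repinner}}{\end{repinner}}
\newenvironment{pnum}{\begin{enumerate}[label=(\roman*)]}{\end{enumerate}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
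\newcommand{\Proj}{\mathcal{P}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Pair}{\mathsf{Pair}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\vect}{\mathsf{vect}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\rd}[1]{\,{}^{\vee}\!#1}

\begin{document}

\begin{center}
\textbf{\large The dual trace functor as ribbon dualizing object\\[0.5ex] in the Drinfeld center}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Müller and Woike showed that the Drinfeld center of a pivotal finite tensor category is a ribbon Grothendieck-Verdier category. We prove that this conclusion needs neither rigidity, nor finiteness, nor a simple unit, nor the full set of pivotal axioms. It holds for every locally finite quasi-pivotal Grothendieck-Verdier category with enough projective objects, provided that these have duals. The duals need not be projective. The proof identifies central objects with trace functors and constructs an anti-equivalence of the category of trace functors. For an arbitrary finite tensor category, we deduce that every balancing on the center extends uniquely to a ribbon Grothendieck-Verdier structure, and we compute the dualizing object. Counterexamples show that neither hypothesis on the projective objects can be omitted, and that uniqueness fails without rigidity, even for finite categories.
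\end{abstract}

\tableofcontents

\section{Introduction and summary}
Many monoidal categories in representation theory and conformal field theory have a good duality without being rigid. The appropriate notion is that of a \emph{Grothendieck-Verdier category} \cite{BD}. This is a monoidal category $\C$ with an object $K$, the \emph{dualizing object}, for which there are natural isomorphisms
\[ \C(X\otimes Y,K)\cong \C(X,DY) \]
with an anti-equivalence $D$ of $\C$. Suppose that $\C$ also has a braiding $c$ and a \emph{balancing}, that is, a natural automorphism $\theta$ of the identity with $\theta_I=\id_I$ and $\theta_{X\otimes Y}=c_{Y,X}c_{X,Y}(\theta_X\otimes\theta_Y)$. If $\theta_{DX}=D\theta_X$ for all $X$, one speaks of a \emph{ribbon Grothendieck-Verdier category}, and we call $K$ a \emph{ribbon dualizing object}. Finite categories of this type are the cyclic algebras over the framed $E_2$-operad, and they produce representations of handlebody groups \cite{MWcyclic,MWansular}.

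The standard way to obtain a braided category from a monoidal category $\C$ is to pass to the \emph{Drinfeld center} $Z(\C)$. Its objects are objects $Z\in\C$ with a half braiding $\sigma:Z\otimes-\cong-\otimes Z$. For a pivotal finite tensor category $\C$, Müller and Woike \cite[Theorem~2.11]{MW} proved that the distinguished invertible object $\alpha$ of \cite{ENO} lifts to a ribbon dualizing object of $Z(\C)$, and that there is no other one. Their argument depends on the Radford isomorphism and on the rigidity of $Z(\C)$. The conclusion, on the other hand, refers to neither of these. This suggests the following question:
\begin{itemize}
\item[(Q)] \emph{For which Grothendieck-Verdier categories $\C$ is $Z(\C)$ a ribbon Grothendieck-Verdier category?}
\end{itemize}

To formulate our answer, we fix an algebraically closed field $k$. A linear abelian category is \emph{locally finite} if its morphism spaces are finite-dimensional and its objects have finite length. A \emph{quasi-pivotal structure} on a linear Grothendieck-Verdier category consists of natural isomorphisms $\C(Y\otimes X,K)\cong\C(X\otimes Y,K)$ that are multiplicative in $Y$, see Definition~\ref{deftrace}. Unlike for the pivotal structures of \cite{BD}, we do not ask these isomorphisms to be involutive.

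\begin{reptheorem}{thmmain}
Let $\C$ be a locally finite quasi-pivotal Grothendieck-Verdier category with dualizing object $K$. Assume that $\C$ has enough projective objects and that each of them has a left and a right dual. Then the quasi-pivotal structure induces a balancing on $Z(\C)$, and this balancing extends canonically to a ribbon Grothendieck-Verdier structure. The duality $D_Z$ and the dualizing object $\KK$ of $Z(\C)$ satisfy
\[ \C(D_ZW\otimes P,K)\cong\C(W\otimes P^\vee,K)^*,\qquad \C(\KK\otimes P,K)\cong\C(P^\vee,K)^* \]
naturally in $W\in Z(\C)$ and in the projective object $P\in\C$.
\end{reptheorem}

For a pivotal finite tensor category with $K=I$, the last formula gives $\KK\cong\alpha$. Beyond that case, the theorem applies to infinite pivotal tensor categories with enough projective objects, to non-rigid categories such as the abelianization of a category of Soergel bimodules, and to categories in which duals of projective objects are not projective (Examples~\ref{extensor}--\ref{exbimod}). We complement it in three ways.
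\begin{pnum}
\item If $\C$ is finite, then so is $Z(\C)$. We therefore obtain a cyclic framed $E_2$-algebra and an ansular functor (Corollary~\ref{coransular}).

\item For finite tensor categories, the construction accounts for all ribbon Grothendieck-Verdier structures on the braided category $Z(\C)$, whether or not $\C$ is pivotal:
\begin{reptheorem}{thmclass}
Let $\C$ be a finite tensor category. The construction of Theorem~\ref{thmmain} gives a bijection from isomorphism classes of quasi-pivotal Grothendieck-Verdier structures on $\C$ to balancings on $Z(\C)$. Every balancing on $Z(\C)$ has a ribbon dualizing object, unique up to isomorphism. If the balancing comes from a structure with dualizing object $K$, the underlying object of its ribbon dualizing object is $K\otimes K\otimes\alpha$.
\end{reptheorem}

\item Theorem~\ref{thmmain} becomes false if the projective objects are not required to have duals, even for finite semisimple $\C$ (Example~\ref{exnodual}). It also becomes false without enough projective objects, even for rigid $\C$ (Example~\ref{exnoproj}). The uniqueness statement of \cite{MW} does not carry over either: there is a finite $\C$ whose center has infinitely many non-isomorphic ribbon dualizing objects for the same balancing (Example~\ref{exnonunique}).
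\end{pnum}

Let us describe the relation to earlier work. Ribbon structures in the rigid sense and pivotal structures on the center of a finite tensor category were classified by Shimizu \cite{ShRibbon,ShPivotal}. The second classification is an ingredient of Theorem~\ref{thmclass}. The term `quasi-pivotal' is borrowed from the rigid setting, see \cite{HZ}. Müller, Schweigert, Woike and Yang \cite{MSWY} recovered the structure found in \cite{MW} from string-nets.

The closest result that we know is due to Ha\"ioun, Stewart and Sytilidis \cite{HSS}. They build an oriented categorified two-dimensional field theory, with values in profunctors, from a tensor ideal in a rigid category whose quasi-pivotal structure satisfies an additional twist relation. Such a theory includes a duality on the category attached to the circle, so the instances of Theorem~\ref{thmmain} that come from input of this kind should be regarded as anticipated there. We need no ambient rigid category and no twist relation, and we obtain the duality on $Z(\C)$ itself. Our hypothesis on projective objects is the analogue of the cp-rigidity of Brochier, Jordan and Snyder \cite{BJS}. Their dualizability theorem, together with the cobordism hypothesis, makes a result like ours plausible in the pivotal case, but we use neither. Modular functors for surfaces with boundary are constructed from non-rigid or non-finite input in \cite{MWopen,Yeral,MWsing}.

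The main step of the proof does not involve $K$. A \emph{trace functor} is a right exact functor $F:\C\to\vect$ with coherent isomorphisms $F(X\otimes Y)\cong F(Y\otimes X)$. The notion goes back to Kaledin \cite{Kaledin}, and its relation to twisted centers is well known \cite{BN,FSStrace,HKS,Kowalzig}. We show that the category $\Tr(\C)$ of trace functors is self-dual:

\begin{reptheorem}{thmdual}
Let $\C$ have enough dualizable projectives. Then the formula $(\DD G)(P)=G(P^\vee)^*$ for projective $P$ defines an anti-equivalence $\DD$ of $\Tr(\C)$ that commutes with the rotation automorphisms.
\end{reptheorem}

In the string-net picture of \cite{MSWY}, the functor $\DD$ turns a cylinder upside down. The difficulty in our setting is that $P^\vee$ need not be projective and need not have a left dual, so that the formula cannot simply be inverted. We get around this by observing that the objects $P^\vee\otimes Q$ and $P\otimes\rd{Q}$ are projective, and that a cyclic permutation turns each of them into a dual of the other.

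\section{The ribbon Grothendieck-Verdier structure on the Drinfeld center of a quasi-pivotal category}
All categories are essentially small and $k$-linear, and $\vect$ is the category of finite-dimensional vector spaces. We treat monoidal categories as strict and often write $XY$ for $X\otimes Y$. As in \cite[Section~2.10]{EGNO}, a left dual comes with an evaluation $\ev_X:X^\vee X\to I$. A right dual comes with $\ev'_X:X\rd{X}\to I$ and $\coev'_X:I\to\rd{X}X$. Whenever the duals exist, we have
\begin{equation}\label{adj}
\begin{aligned}
\C(UX,W)&\cong\C(U,WX^\vee), & \C(X^\vee U,W)&\cong\C(U,XW),\\
\C(XU,W)&\cong\C(U,\rd{X}W), & \C(U\rd{X},W)&\cong\C(U,WX).
\end{aligned}
\end{equation}

We say that $\C$ \emph{has enough dualizable projectives} if it is a locally finite abelian category with enough projective objects, its monoidal product is bilinear and right exact in each variable, and every projective object has a left and a right dual. Right exactness is automatic for a Grothendieck-Verdier category, since such a category is closed. In this section and the next, $\C$ has enough dualizable projectives, and $\Proj\subset\C$ is the full subcategory of projective objects.

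\begin{lemma}\label{lemproj}
For $P,Q\in\Proj$, the objects $PQ$, $P^\vee Q$ and $P\rd{Q}$ are projective. For each of these three types, every projective object is a direct summand of an object of that type.
\end{lemma}
\begin{proof}
By \eqref{adj}, the three objects corepresent $\C(P,-\otimes Q^\vee)$, $\C(Q,P\otimes-)$ and $\C(P,-\otimes Q)$, and these functors are right exact. Choose an epimorphism $p:P_0\to I$ with $P_0\in\Proj$. Since
\[ p=\ev_{P_0}(p^\vee\otimes P_0)=\ev'_{P_0}(P_0\otimes\rd{p}), \]
both evaluations are epimorphisms. Hence any $R\in\Proj$ is a quotient, and so a summand, of each of $R\otimes P_0$, $P_0^\vee\otimes(P_0R)$ and $(RP_0)\otimes\rd{P_0}$.
\end{proof}

\begin{definition}\label{deftrace}
A \emph{trace functor} on $\C$ is a right exact linear functor $F:\C\to\vect$ with natural isomorphisms $t_{X,Y}:F(XY)\to F(YX)$ such that
\begin{equation}\label{cocycle}
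t_{X,YW}=t_{WX,Y}\circ t_{XY,W}.
\end{equation}
Trace functors and natural transformations commuting with $t$ form a category $\Tr(\C)$. We call $F$ \emph{representable} if its underlying functor is isomorphic to $\C(-,W)^*$ for some $W\in\C$. A \emph{quasi-pivotal Grothendieck-Verdier structure} on $\C$ is a dualizing object $K$ together with the structure of a trace functor on $\tau:=\C(-,K)^*$.
\end{definition}

Equation \eqref{cocycle} implies $t_{X,I}=\id$. It also implies that the \emph{rotation} $\rho_X:=t_{I,X}$ satisfies
\begin{equation}\label{rho}
\rho_{XY}=t_{Y,X}\circ t_{X,Y}.
\end{equation}
It follows that $\rho=\rho^F$ is an automorphism of $F$ in $\Tr(\C)$, natural in $F$. The pivotal structures of \cite{BD} are the quasi-pivotal structures with $\rho^\tau=\id$.

Linear functors $\Proj\to\vect$, and natural transformations between them, extend uniquely to right exact functors on $\C$. The same holds in several variables. As $\Proj$ is closed under $\otimes$, a trace functor is therefore the same as a linear functor on $\Proj$ with natural isomorphisms $t_{P,Q}$ satisfying \eqref{cocycle}. In this description, $\Tr(\C)$ is visibly abelian, with kernels and cokernels computed on each $P\in\Proj$.

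Our half braidings $\sigma_Y=\sigma^Z_Y:ZY\to YZ$ satisfy $\sigma_{YW}=(Y\otimes\sigma_W)(\sigma_Y\otimes W)$, and the braiding of $Z(\C)$ is $c_{Z,W}=\sigma^Z_W$. For $F\in\Tr(\C)$ and $Z\in Z(\C)$, we put
\begin{equation}\label{action}
F^Z:=F(Z\otimes-),\qquad t^Z_{X,Y}:=F(\sigma_Y^{-1}\otimes X)\circ t_{ZX,Y}.
\end{equation}
This is again a trace functor, by the computation in the next proof, and $(F^Z)^W=F^{Z\otimes W}$.

\begin{lemma}\label{lemcenter}
For a quasi-pivotal Grothendieck-Verdier structure $\tau$, the functor $Z\mapsto\tau^Z$ is an equivalence from $Z(\C)$ to the full subcategory of representable trace functors.
\end{lemma}
\begin{proof}
We have $\tau(ZX)^*\cong\C(Z,DX)\cong\C(X,D^{-1}Z)$. Hence $Z\mapsto\tau(Z\otimes-)$ is fully faithful on $\C$, and its essential image consists of the functors $\C(-,W)^*$. Consequently, natural isomorphisms $s_{X,Y}:\tau(ZXY)\to\tau(ZYX)$ correspond to natural isomorphisms $\lambda_Y:YZ\to ZY$ through $s_{X,Y}=\tau(\lambda_Y\otimes X)t_{ZX,Y}$. Naturality of $t$ and \eqref{cocycle} give
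\[ s_{WX,Y}\,s_{XY,W}=\tau\big((\lambda_Y\otimes W)(Y\otimes\lambda_W)\otimes X\big)\,t_{ZX,YW}. \]
So $s$ satisfies \eqref{cocycle} exactly when $\lambda^{-1}$ is a half braiding. In the same way, for $f:Z\to Z'$, the transformation $\tau(f\otimes-)$ intertwines $s$ and $s'$ exactly when $f$ intertwines $\lambda$ and $\lambda'$.
\end{proof}

By Lemma~\ref{lemcenter}, the rotation of $\tau^Z$ is induced by a natural automorphism $r_Z$ of $Z\in Z(\C)$. By \eqref{action}, it is characterized by
\begin{equation}\label{defr}
t_{Z,X}=\tau\big(\sigma^Z_X\circ(r_Z\otimes X)\big)\qquad\text{for all }X\in\C.
\end{equation}
Put $u:=r_I$. As $u$ is a morphism in $Z(\C)$, we have $u\otimes X=X\otimes u$ for every $X\in\C$. We write $u\cdot f$ for $u\otimes f$.

\begin{proposition}\label{propbal}
The automorphisms $\theta_Z:=u^{-1}\cdot r_Z$ form a balancing on $Z(\C)$.
\end{proposition}
\begin{proof}
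Clearly $\theta_I=\id$. For $Z,W\in Z(\C)$ and $X\in\C$, equations \eqref{cocycle} and \eqref{rho} give
\[ t_{W,XZ}\,t_{Z,WX}=t_{W,XZ}\,t_{XZ,W}\,t_{ZW,X}=\rho_{XZW}\,t_{ZW,X}. \]
Since $c_{W,Z}$ is a morphism in $Z(\C)$, we also have
\[ \sigma^W_{XZ}\,\sigma^Z_{WX}=(X\otimes c_{W,Z})\,\sigma^{WZ}_X\,(c_{Z,W}\otimes X)=\sigma^{ZW}_X\,(c_{W,Z}c_{Z,W}\otimes X). \]
Insert \eqref{defr} into the first equation, cancel $\tau(\sigma^{ZW}_X)$, and use that $V\mapsto\tau(V\otimes-)$ is faithful. The result is $c_{W,Z}c_{Z,W}(r_Z\otimes r_W)=u\cdot r_{ZW}$. Multiplication by $u^{-2}$ proves the claim.
\end{proof}

We now leave $\tau$ aside and construct the duality on $\Tr(\C)$. For trace functors $G$ and $F$, and $P,Q\in\Proj$, define
\begin{equation}\label{defD}
\begin{aligned}
(\DD G)(P)&:=G(P^\vee)^*, & t^{\DD G}_{P,Q}&:=(t^G_{P^\vee,Q^\vee})^*,\\
(\DD'F)(P)&:=F(\rd{P})^*, & t^{\DD'F}_{P,Q}&:=(t^F_{\rd{P},\rd{Q}})^*,
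\end{aligned}
\end{equation}
where we identify $(PQ)^\vee=Q^\vee P^\vee$, and likewise for right duals. The transpose of the equation $t_{P^\vee,R^\vee Q^\vee}=t_{Q^\vee P^\vee,R^\vee}\,t_{P^\vee R^\vee,Q^\vee}$ is \eqref{cocycle} for $\DD G$ at $(P,Q,R)$, and similarly for $\DD'F$. So $\DD$ and $\DD'$ are contravariant endofunctors of $\Tr(\C)$. Note that \eqref{defD} describes their values on projective objects only.

To compare $\DD$ and $\DD'$, we use a notion of pairing whose definition does not mention duals. Let $Z\in Z(\C)$. For morphisms $f:Y_1X_1\to Z$ and $e:Y_2X_2\to I$ in $\C$, define the two nestings
\begin{align*}
e*f&:=f\circ(Y_1\otimes e\otimes X_1)&&:\ Y_1Y_2X_2X_1\to Z,\\
f*e&:=(Z\otimes e)(\sigma_{Y_2}^{-1}\otimes X_2)(Y_2\otimes f\otimes X_2)&&:\ Y_2Y_1X_1X_2\to Z.
\end{align*}
Naturality of $\sigma$ with respect to $e$ shows that also $f*e=(e\otimes Z)(Y_2\otimes\sigma_{X_2})(Y_2\otimes f\otimes X_2)$. For $Z=I$, the two definitions describe the same operation.

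\begin{definition}
Let $G,F\in\Tr(\C)$ and $Z\in Z(\C)$. A \emph{natural family} $\beta$ assigns to each $f\in\C(YX,Z)$, linearly in $f$, a bilinear form $\beta(f)$ on $G(Y)\times F(X)$, such that
\[ \beta\big(f\circ(g\otimes h)\big)(y,x)=\beta(f)\big(G(g)y,F(h)x\big). \]
It is a \emph{$Z$-pairing} if, for all $f$ and $e$ as above, $y\in G(Y_1Y_2)$ and $x\in F(X_1X_2)$,
\begin{equation}\label{slide}\tag{S}
\beta(f*e)(t_{Y_1,Y_2}y,\,x)=\beta(e*f)(y,\,t_{X_1,X_2}x).
\end{equation}
We write $\Pair_Z(G,F)$ for the space of $Z$-pairings, and $\Pair(G,F):=\Pair_I(G,F)$.
\end{definition}

\begin{lemma}\label{lemyoneda}
\begin{pnum}
\item The assignment $\beta\mapsto(\beta(Z\otimes\ev_P))_{P\in\Proj}$ is a bijection from natural families to families of bilinear forms on $G(ZP^\vee)\times F(P)$ that are dinatural in $P$. Moreover, $\beta$ is a $Z$-pairing if and only if \eqref{slide} holds for the pairs $(f,e)=(Z\otimes\ev_P,\ev_Q)$ with $P,Q\in\Proj$.
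\item The assignment $\beta\mapsto(\beta(\ev'_P\otimes Z))_{P\in\Proj}$ is a bijection from natural families to families of bilinear forms on $G(P)\times F(\rd{P}Z)$ that are dinatural in $P$. Moreover, $\beta$ is a $Z$-pairing if and only if \eqref{slide} holds for the pairs $(f,e)=(\ev'_P\otimes Z,\ev'_Q)$ with $P,Q\in\Proj$.
\end{pnum}
\end{lemma}
\begin{proof}
As functors of $X$, both $\C(YX,Z)$ and $(G(Y)\otimes F(X))^*$ turn cokernels into kernels. A natural family can therefore be specified on projective objects $X=P$ alone. There $\C(YP,Z)\cong\C(Y,ZP^\vee)$, and the Yoneda Lemma in $Y$ gives the bijection in (i).

Next, replace $f$ and $e$ by $f\circ(g_1\otimes h_1)$ and $e\circ(g_2\otimes h_2)$. By naturality of $\beta$, $t$ and $\sigma$, condition \eqref{slide} for the new pair at $(y,x)$ is condition \eqref{slide} for $(f,e)$ at $(G(g_1\otimes g_2)y,F(h_1\otimes h_2)x)$. Thus \eqref{slide} passes from $(f,e)$ to the new pair. It also passes back if the $g_i$ and $h_i$ are epimorphisms, because $\otimes$, $F$ and $G$ are right exact. The second observation lets us assume that $X_1=P$ and $X_2=Q$ are projective. Then $f=(Z\otimes\ev_P)(g_1\otimes P)$ and $e=\ev_Q(g_2\otimes Q)$ for suitable $g_1,g_2$, and the first observation finishes the proof of (i).

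For (ii), argue in the same way with $Y$ projective and $\C(PX,Z)\cong\C(X,\rd{P}Z)$.
\end{proof}

\begin{theorem}\label{thmdual}
Let $\C$ have enough dualizable projectives. There are natural isomorphisms
\begin{equation}\label{pairhom}
\Hom_{\Tr(\C)}(F,\DD G)\cong\Pair(G,F)\cong\Hom_{\Tr(\C)}(G,\DD'F),
\end{equation}
and they exhibit $\DD$ and $\DD'$ as mutually inverse anti-equivalences of $\Tr(\C)$. Moreover, $\rho^{\DD G}=\DD(\rho^G)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemyoneda}~(i) for $Z=I$, natural families $\beta$ correspond to natural transformations $\varphi:F\to\DD G$, where $\varphi_P(x)(y)=\beta(\ev_P)(y,x)$. Since $\ev_P*\ev_Q=\ev_{PQ}$, condition \eqref{slide} for $(\ev_P,\ev_Q)$ says that $\varphi$ commutes with $t_{P,Q}$. This is the first isomorphism. The second one follows from part (ii) and $\ev'_P*\ev'_Q=\ev'_{QP}$.

Let $\beta$ be a pairing, with associated morphisms $\varphi:F\to\DD G$ and $\varphi':G\to\DD'F$. We claim that $\varphi$ is invertible if and only if $\varphi'$ is. By construction, $\varphi$ is invertible exactly when all forms $\beta(\ev_R)$ with $R\in\Proj$ are perfect, and $\varphi'$ is invertible exactly when all forms $\beta(\ev'_R)$ with $R\in\Proj$ are perfect. Both families of forms are additive in $R$. By Lemma~\ref{lemproj}, it is thus enough to show for $P,Q\in\Proj$ that
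\begin{equation}\label{perfect}
\beta(\ev_{P\rd{Q}})\text{ is perfect}\quad\Longleftrightarrow\quad\beta(\ev'_{P^\vee Q})\text{ is perfect}.
\end{equation}
By naturality of $\beta$, these conditions do not depend on the choice of duals. Now
\[ \ev_P*\ev'_Q:(QP^\vee)\otimes(P\rd{Q})\to I,\qquad \ev'_Q*\ev_P:(P^\vee Q)\otimes(\rd{Q}P)\to I \]
are nestings of evaluations, hence evaluations themselves. The first exhibits a left dual of $P\rd{Q}$, and the second exhibits a right dual of $P^\vee Q$. According to \eqref{slide}, their images under $\beta$ differ by the isomorphisms $t^G_{P^\vee,Q}$ and $t^F_{P,\rd{Q}}$. This proves \eqref{perfect} and the claim.

Applying the claim to $\varphi=\id_{\DD G}$ and to $\varphi'=\id_{\DD'F}$, we see that the units $G\to\DD'\DD G$ and $F\to\DD\DD'F$ of the adjunction \eqref{pairhom} are invertible.

Finally, \eqref{rho} and \eqref{defD} give
\[ \rho^{\DD G}_{PQ}=\big(t^G_{P^\vee,Q^\vee}\,t^G_{Q^\vee,P^\vee}\big)^*=\big(\rho^G_{(PQ)^\vee}\big)^*. \]
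Every projective object is a summand of some $PQ$, so $\rho^{\DD G}=\DD(\rho^G)$.
\end{proof}

The next result makes this duality compatible with the monoidal product of the center. The object $Z$ in the statement is not assumed to have a dual.

\begin{proposition}\label{propmodule}
There are isomorphisms
\[ \Pair(G^Z,F)\cong\Pair_Z(G,F)\cong\Pair(G,F^Z), \]
natural in $G,F\in\Tr(\C)$ and $Z\in Z(\C)$.
\end{proposition}
\begin{proof}
Let $\beta$ be a natural family for $G$, $F$ and $Z$. For $e:YX\to I$, put
\[ \beta^\ell(e):=\beta(Z\otimes e),\qquad \beta^r(e):=\beta(\id_Z*e). \]
Here $\id_Z$ is read as a morphism $I\otimes Z\to Z$, so that $\id_Z*e=(e\otimes Z)(Y\otimes\sigma_X)$. These are natural families for $(G^Z,F)$ and $(G,F^Z)$, respectively. The constructions are natural in $G$ and $F$. They are also natural in $Z$, where a morphism $v:Z\to Z'$ in $Z(\C)$ acts on families by $\beta'\mapsto\beta'(v\circ-)$.

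We have $\beta^\ell(\ev_P)=\beta(Z\otimes\ev_P)$, while $\beta^r(\ev'_P)$ differs from $\beta(\ev'_P\otimes Z)$ by the natural isomorphism $F(\sigma_{\rd{P}})$. By Lemma~\ref{lemyoneda}, both $\beta\mapsto\beta^\ell$ and $\beta\mapsto\beta^r$ are therefore bijections on natural families. It remains to compare the conditions \eqref{slide}. Let $e_i:Y_iX_i\to I$ for $i=1,2$.

Directly from the definitions,
\begin{align*}
\big(Z\otimes(e_1*e_2)\big)\circ(\sigma_{Y_2}^{-1}\otimes Y_1X_1X_2)&=(Z\otimes e_1)*e_2,\\
Z\otimes(e_2*e_1)&=e_2*(Z\otimes e_1).
\end{align*}
In view of \eqref{action}, condition \eqref{slide} for $\beta^\ell$ at $(e_1,e_2)$ is thus condition \eqref{slide} for $\beta$ at $(Z\otimes e_1,e_2)$. By Lemma~\ref{lemyoneda}~(i), $\beta^\ell$ is a pairing if and only if $\beta$ is a $Z$-pairing.

The multiplicativity of $\sigma$ gives
\begin{align*}
\id_Z*(e_1*e_2)&=(\id_Z*e_1)*e_2,\\
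\big(\id_Z*(e_2*e_1)\big)\circ(Y_1Y_2\otimes\sigma_{X_2}^{-1}\otimes X_1)&=e_2*(\id_Z*e_1).
\end{align*}
So \eqref{slide} for $\beta^r$ at $(e_1,e_2)$ is \eqref{slide} for $\beta$ at $(\id_Z*e_1,e_2)$. The morphisms $\id_Z*\ev'_P$ and $\ev'_P\otimes Z$ differ by precomposition with $P\otimes\sigma_{\rd{P}}$, which is invertible. Hence Lemma~\ref{lemyoneda}~(ii) shows that $\beta^r$ is a pairing if and only if $\beta$ is a $Z$-pairing.
\end{proof}

If $\C$ is not finite, a trace functor need not be representable, so we need one more lemma.

\begin{lemma}\label{lemrep}
If $\C$ has a dualizing object, then $\DD$ and $\DD'$ preserve representable trace functors.
\end{lemma}
\begin{proof}
Let $\mathcal R$ be the class of functors $\Proj^\opp\to\vect$ isomorphic to $\C(-,E)$ for some $E\in\C$. The restricted Yoneda embedding is exact and fully faithful, so $\mathcal R$ is closed under kernels and cokernels.

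First we show that $\C(R,-)^*$ lies in $\mathcal R$ for $R\in\Proj$. We may assume that $R$ is indecomposable, with simple top $S$. The anti-equivalence $D$ provides $\C$ with enough injective objects, so $S$ has an injective hull $J$. Choose a linear form $\varepsilon$ on $\C(R,J)$ that is non-zero on $R\to S\to J$. Then $f\mapsto\varepsilon(f\circ-)$ is a natural transformation $\C(-,J)\to\C(R,-)^*$ between exact functors. It is invertible on simple objects, and hence on all objects.

Now let $G\cong\C(-,W)^*$. We must show that $P\mapsto G(P^\vee)\cong\C(I,PW)^*$ lies in $\mathcal R$. Choose projective presentations $P_1\to P_0\to I$ and $Q_1\to Q_0\to W$. Then $\C(I,PW)^*$ is the cokernel of $\C(P_1,PW)^*\to\C(P_0,PW)^*$, and $\C(P_i,PW)^*$ is the kernel of $\C(P_i,PQ_0)^*\to\C(P_i,PQ_1)^*$. Finally, $\C(P_i,PQ_j)^*\cong\C(P_i\rd{Q_j},P)^*$, and this functor of $P$ lies in $\mathcal R$ because $P_i\rd{Q_j}$ is projective. For $\DD'$, reverse the monoidal product.
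\end{proof}

We can now prove the main result.

\begin{theorem}\label{thmmain}
Let $\C$ be a locally finite quasi-pivotal Grothendieck-Verdier category with dualizing object $K$. Assume that $\C$ has enough projective objects and that each of them has a left and a right dual. Then the balancing $\theta$ of Proposition~\ref{propbal} extends canonically to a ribbon Grothendieck-Verdier structure on $Z(\C)$. Its duality $D_Z$ and dualizing object $\KK$ are determined by $\tau^{D_ZW}\cong\DD(\tau^W)$ and $\tau^{\KK}\cong\DD\tau$. In particular,
\begin{equation}\label{formula}
\C(D_ZW\otimes P,K)\cong\C(W\otimes P^\vee,K)^*,\qquad \C(\KK\otimes P,K)\cong\C(P^\vee,K)^*
\end{equation}
naturally in $W\in Z(\C)$ and $P\in\Proj$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemcenter}, Theorem~\ref{thmdual} and Lemma~\ref{lemrep}, there is an anti-equivalence $D_Z$ of $Z(\C)$ with a natural isomorphism $\tau^{D_ZW}\cong\DD(\tau^W)$. Put $\KK:=D_ZI$. Evaluation at $P$ gives \eqref{formula}. For $V,W\in Z(\C)$, equation \eqref{pairhom} and Proposition~\ref{propmodule} yield natural isomorphisms
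\begin{align*}
Z(\C)(V\otimes W,\KK)&\cong\Hom_{\Tr(\C)}\big((\tau^V)^W,\DD\tau\big)\cong\Pair\big(\tau,(\tau^V)^W\big)\\
&\cong\Pair(\tau^W,\tau^V)\cong\Hom_{\Tr(\C)}\big(\tau^V,\DD(\tau^W)\big)\cong Z(\C)(V,D_ZW).
\end{align*}
So $\KK$ is dualizing, with duality $D_Z$.

The equation $\rho^{\DD G}=\DD(\rho^G)$ for $G=\tau^W$ says that $r_{D_ZW}=D_Z(r_W)$. Moreover, $V\otimes(u\cdot\id_W)=(u\cdot\id_V)\otimes W$. By naturality of the isomorphism just constructed, this implies $D_Z(u\cdot\id_W)=u\cdot\id_{D_ZW}$. Together, the two equations give $\theta_{D_ZW}=D_Z\theta_W$.
\end{proof}

\begin{example}\label{extensor}
Let $\C$ be a tensor category in the sense of \cite{EGNO}, not necessarily finite, with enough projective objects and a pivotal structure $\omega$. Take $K=I$, with the usual isomorphisms $\C(YX,I)\cong\C(XY,I)$. Then $u=\id$. Applying the transpose of \eqref{defr} to $\ev_Z$ gives
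\[ \ev_{Z^\vee}(\omega_Z\otimes Z^\vee)=\ev_Z\circ c_{Z,Z^\vee}\circ(\theta_Z\otimes Z^\vee). \]
So $\theta$ is the canonical balancing of the braided pivotal category $Z(\C)$. The theorem thus extends the existence statement of \cite{MW} to this class of categories, for which a Radford isomorphism was obtained in \cite{SS}. The convention for dualizing objects in \cite{MW} is opposite to ours. This makes no difference for a rigid braided category, where in both conventions the duality is the rigid dual tensored with an invertible object.
\end{example}

\begin{example}\label{exday}
Let $\A$ be an additive, idempotent complete pivotal category with finite-dimensional morphism spaces and finitely many indecomposable objects up to isomorphism. Let $\C$ be the category of linear functors $\A^\opp\to\vect$, with the Day convolution. Then $\Proj\simeq\A$. The functor $\tau(X):=X(I)$ is a trace functor with trivial rotation, through the pivotal isomorphisms $\A(I,PQ)\cong\A(I,QP)$. It has the form $\C(-,K)^*$ for $K=\A(I,-)^*$. Since $\tau(PY)\cong Y(P^\vee)$, the object $K$ is dualizing, with $(DY)(P)=Y(P^\vee)^*$.

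Hence $Z(\C)$ is a ribbon Grothendieck-Verdier category. By \eqref{formula}, we have $\C(P,D^{-1}\KK)\cong\C(P,I)$, so $\KK$ has underlying object $K$. As the unit of $\C$ is projective, $\C$ is rigid only if it is semisimple. The example includes the Soergel bimodules over the coinvariant algebra of a Weyl group in characteristic zero, see \cite{MM}.
\end{example}

\begin{example}\label{exbimod}
Let $\C$ be the category of finite-dimensional bimodules over a non-zero finite-dimensional algebra $A$. Take $\tau(M)=M/[A,M]$, so that $K=A^*$ and $DM=M^*$. Projective bimodules have duals on both sides. The duals of $A\otimes_kA$ are $A^*\otimes_kA$ and $A\otimes_kA^*$, and these are projective only if $A$ is self-injective. In general, $\C$ is therefore not p-rigid in the sense of \cite{MWopen}. Here $Z(\C)\simeq\vect$ by \cite{Schauenburg}, and so $\KK=A$. This shows that $D_Z$ need not be a lift of $D$ along the forgetful functor.
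\end{example}

\section{Finiteness of the center and topological consequences}
Recall that a linear category is \emph{finite} if it is equivalent to the category of finite-dimensional modules over a finite-dimensional algebra. Finiteness does not always pass from a monoidal category to its center, as Example~\ref{exnodual} will show. It does in our situation.

\begin{proposition}\label{propfinite}
If $\C$ is finite and has enough dualizable projectives, then $\Tr(\C)$ is finite. In particular, $Z(\C)$ is finite if $\C$ is finite and satisfies the hypotheses of Theorem~\ref{thmmain}.
\end{proposition}
\begin{proof}
Let $P$ be a projective generator of $\C$. The functor $\Tr(\C)\to\vect$, $F\mapsto F(P)$, is exact and faithful. By \cite[Theorem~1.10.1]{EGNO}, it identifies $\Tr(\C)$ with the finite-dimensional comodules over a coalgebra. We will show that every $x\in F(P)$ lies in $F'(P)$ for a subobject $F'\subset F$ with $\dim F'(P)\le N:=\dim\End(P\otimes P)$. This suffices: the dual of a finite-dimensional subcoalgebra is a comodule generated by one vector, so all these subcoalgebras have dimension at most $N$, and the coalgebra is finite-dimensional.

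For $Q,R\in\Proj$ and $g:RP\to QR$, let $\langle g\rangle\in F(Q)$ be the image of $x$ under
\[ F(P)\xrightarrow{\ \coev'_R\ }F(\rd{R}RP)\xrightarrow{\ g\ }F(\rd{R}QR)\xrightarrow{\ t_{\rd{R}Q,R}\ }F(R\rd{R}Q)\xrightarrow{\ \ev'_R\ }F(Q). \]
Let $F'(Q)$ be the span of these elements, for all $R$ and $g$. This defines a subfunctor of $F|_\Proj$. The element $\langle g\rangle$ is linear in $g$ and dinatural in $R$, and $R$ is a summand of some $P^{\oplus n}$. So it is enough to use $R=P$, which gives $\dim F'(P)\le N$.

For $g:RP\to Q_1Q_2R$, consider $Q_2\otimes g$ as a morphism $(Q_2R)P\to(Q_2Q_1)(Q_2R)$. By \eqref{cocycle}, naturality of $t$ and the zigzag identity for $Q_2$, we have $\langle Q_2\otimes g\rangle=t_{Q_1,Q_2}\langle g\rangle$. Thus $t_{Q_1,Q_2}$ maps $F'(Q_1Q_2)$ injectively to $F'(Q_2Q_1)$. Exchanging $Q_1$ and $Q_2$ and comparing dimensions shows that this map is bijective. Hence $F'$ is a subobject of $F$ in $\Tr(\C)$.

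To see that $x\in F'(P)$, choose an epimorphism $p:P_0\to I$ with $P_0\in\Proj$ and a section $s:P\to PP_0$ of $P\otimes p$. Then
\[ \langle s\circ(p\otimes P)\rangle=F(p\otimes P)\,t_{P,P_0}\,F(s)x=t_{P,I}\,x=x. \]

For the last assertion, note that every right exact linear functor from a finite category to $\vect$ has the form $\C(-,W)^*$. So $Z(\C)\simeq\Tr(\C)$ by Lemma~\ref{lemcenter}.
\end{proof}

Denote by $\mathsf{Lex}^{\mathsf f}$ the symmetric monoidal bicategory of finite categories and left exact functors. Ribbon Grothendieck-Verdier categories in $\mathsf{Lex}^{\mathsf f}$, in the convention opposite to ours, are equivalent to cyclic framed $E_2$-algebras \cite[Theorem~5.13]{MWcyclic}. These extend uniquely to \emph{ansular functors}, that is, to systems of handlebody group representations compatible with gluing \cite[Theorem~5.9]{MWansular}. The value on the ball is the space of morphisms from the dualizing object to the unit \cite[Corollary~6.3]{MWansular}. Theorem~\ref{thmmain}, Proposition~\ref{propfinite} and \eqref{pairhom} now give:

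\begin{corollary}\label{coransular}
Let $\C$ be finite and satisfy the hypotheses of Theorem~\ref{thmmain}. Then $Z(\C)^\opp$ is a cyclic framed $E_2$-algebra in $\mathsf{Lex}^{\mathsf f}$, and so defines an ansular functor. Its value on the ball is $Z(\C)(I,\KK)\cong\Pair(\tau,\tau)$. We have $\KK\cong I$ if and only if this space contains a pairing $\beta$ for which all forms $\beta(\ev_P)$ with $P\in\Proj$ are perfect.
\end{corollary}

For a pivotal finite tensor category, $\KK\cong I$ is equivalent to sphericality \cite[Corollary~2.13]{MW}. The last condition of Corollary~\ref{coransular} may therefore be viewed as a non-rigid version of sphericality. We do not address whether the ansular functor always extends to a modular functor.

\section{Classification and limits of ribbon Grothendieck-Verdier structures on the center}
We begin by recalling from \cite[proof of Theorem~4.2]{MW} how different ribbon dualizing objects are related. Let $\mathcal B$ be a balanced braided category with ribbon dualizing object $\KK$ and duality $D$. By \cite[Proposition~2.3]{BD}, the dualizing objects of $\mathcal B$ are the objects $L\otimes\KK$ with $L$ invertible, and $L$ is determined up to isomorphism. The new duality is $L\otimes D(-)$, so the ribbon condition reads $\theta_{L\otimes X}=L\otimes\theta_X$ for all $X$. Call an object \emph{transparent} if its double braiding with every object is the identity. Then
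\begin{equation}\label{torsor}
L\otimes\KK\text{ is a ribbon dualizing object}\quad\Longleftrightarrow\quad L\text{ is transparent and }\theta_L=\id_L.
\end{equation}

For a finite tensor category $\C$, we will use the following known results.
\begin{enumerate}[label=(\alph*)]
\item Every transparent object of $Z(\C)$ is a direct sum of copies of $I$ \cite{ENO,ShNondeg}.
\item If $Z(\C)$ has a pivotal structure, there are an invertible $B\in\C$ and a monoidal isomorphism $j:B\otimes-\otimes B^\vee\to-^{\vee\vee}$ \cite[Theorem~1.1]{ShPivotal}.
\item The finite group $\Pic(Z(\C))$ of isomorphism classes of invertible objects is isomorphic to $\Aut_\otimes(\id_{Z(\C)})$ \cite{ShPivotal}.
\item The right Nakayama functor $\mathsf N^{\mathsf r}=\int^{Y}\C(-,Y)^*\otimes Y$ is isomorphic to $\alpha^{-1}\otimes-^{\vee\vee}$ \cite[Lemma~4.10]{FSS}. Here $\alpha$ is normalized as in \cite{MW}.
\end{enumerate}
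Two quasi-pivotal Grothendieck-Verdier structures are called isomorphic if their trace functors are.

\begin{theorem}\label{thmclass}
Let $\C$ be a finite tensor category. The construction of Theorem~\ref{thmmain} gives a bijection from isomorphism classes of quasi-pivotal Grothendieck-Verdier structures on $\C$ to balancings on $Z(\C)$. Every balancing on $Z(\C)$ has a ribbon dualizing object, unique up to isomorphism. If the balancing comes from a structure with dualizing object $K$, the underlying object of its ribbon dualizing object is $K\otimes K\otimes\alpha$.
\end{theorem}
\begin{proof}
If $Z(\C)$ has no balancing, both sets are empty by Proposition~\ref{propbal}. Otherwise $Z(\C)$ is pivotal, and (b) provides a pair $(B,j)$. For $K:=B^\vee$, the components of $j$ at the objects $\rd{Y}$ give natural isomorphisms $\rd{Y}K\cong KY^\vee$ that are multiplicative in $Y$. The transposes of
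\[ \C(YX,K)\cong\C(X,\rd{Y}K)\cong\C(X,KY^\vee)\cong\C(XY,K) \]
therefore satisfy \eqref{cocycle}. The dualizing objects of a rigid category are exactly its invertible objects. So we have found a quasi-pivotal structure $\tau$. Let $\theta$ be its balancing.

By Lemma~\ref{lemcenter}, every trace functor is isomorphic to $\tau^L$ for some $L\in Z(\C)$, unique up to isomorphism. Since $\tau^L\cong\C(-,\rd{L}K)^*$, this is a quasi-pivotal structure exactly when $L$ is invertible. Let $r'$ and $\theta'$ belong to such a structure $\tau^L$. From $(\tau^L)^Z=\tau^{LZ}$, we get $L\otimes r'_Z=r_{LZ}$. In particular, $r'_I$ is the scalar $r_L$. It follows that
\[ L\otimes\theta'_Z=\theta_L^{-1}\,\theta_{LZ}=c_{Z,L}c_{L,Z}\,(L\otimes\theta_Z). \]
The double braiding defines a homomorphism $\Pic(Z(\C))\to\Aut_\otimes(\id_{Z(\C)})$. It is injective by (a), and hence bijective by (c). The balancings form a torsor over $\Aut_\otimes(\id_{Z(\C)})$, so $L\mapsto\theta'$ is a bijection from $\Pic(Z(\C))$ to the set of balancings. This proves the first statement. The second follows from Theorem~\ref{thmmain}, \eqref{torsor} and (a).

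Now let $K$ be the dualizing object of any quasi-pivotal structure. For projective $P$, the coend in (d) gives $\C(P,\mathsf N^{\mathsf r}X)\cong\C(X,P)^*$. With \eqref{formula} and \eqref{adj}, we obtain natural isomorphisms
\[ \C(P,\rd{\KK}\otimes K)\cong\C(P^\vee,K)^*\cong\C(K^{-1},P)^*\cong\C(P,\alpha^{-1}\otimes K^{-1}). \]
Hence $\rd{\KK}\otimes K\cong\alpha^{-1}\otimes K^{-1}$, that is, $\KK\cong K\otimes K\otimes\alpha$ in $\C$.
\end{proof}

\begin{remark}
For pivotal $\C$ and $K=I$, Example~\ref{extensor} and Theorem~\ref{thmclass} recover the ribbon dualizing object of \cite{MW}. In that case, the rotation of $\tau^L$ is the scalar $\theta_L$. So the balancings attached to invertible $L$ with $\theta_L\ne\id_L$ do not come from any pivotal Grothendieck-Verdier structure on $\C$. This is the reason for allowing a non-trivial rotation. Theorem~\ref{thmclass} also has content for categories without any pivotal structure, such as the examples in \cite[Section~7]{HSS}.
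\end{remark}

The next two examples show that neither assumption on the projective objects can be dropped from Theorem~\ref{thmmain}.

\begin{example}[Projective objects without duals]\label{exnodual}
Let $\C$ be the semisimple category with simple objects $I$ and $X$, where $X\otimes X=0$. In other words, $\C$ consists of graded vector spaces in degrees $0$ and $1$, with the truncated tensor product. It is symmetric, and $K=X$ is dualizing, with $DI=X$ and $DX=I$. The symmetry makes $\C$ a finite pivotal Grothendieck-Verdier category.

A half braiding on $V_0\oplus V_1X$ is an arbitrary automorphism of the vector space $V_0$. So the simple objects of $Z(\C)$ are $X$ and invertible objects $I_\lambda$ for $\lambda\in k^\times$, with $X\otimes I_\lambda\cong X$. Suppose that $Z(\C)$ had a dualizing object $\KK$. Being the image of $I$ under an anti-equivalence $D_Z$, it would be simple. If $\KK=I_\mu$, there is no non-zero morphism $Y\otimes X\to\KK$ for any $Y$, and so $D_ZX=0$. If $\KK=X$, then $D_ZI_\lambda\cong X\otimes I_\lambda^{-1}\cong X$ for all $\lambda$. Both conclusions are impossible. Thus $Z(\C)$ is not even a Grothendieck-Verdier category.
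\end{example}

\begin{example}[Not enough projective objects]\label{exnoproj}
Let $\Sc$ be a pivotal finite tensor category with $\alpha\not\cong I$, for instance the modules over Sweedler's Hopf algebra in characteristic different from $2$. The union $\C$ of the Deligne powers $\Sc^{\boxtimes n}$ is a locally finite pivotal tensor category. We claim that the canonical balancing of $Z(\C)$ has no ribbon dualizing object.

Suppose that $\KK$ is one. As $Z(\C)$ is rigid, $\KK$ is invertible, and its underlying object lies in some $\Sc^{\boxtimes n}$. Embed $\Sc$ into $\C$ as the factor with index $n+1$. This induces a balanced braided functor $Z(\Sc)\to Z(\C)$, where the half braiding with all other factors is trivial. Since $\End(\KK\boxtimes X)=\End(X)$ for $X\in\Sc$, the half braiding of $\KK$ restricts to a monoidal automorphism $\chi$ of $\id_\Sc$. The double braiding of $\KK$ with $X\in Z(\Sc)$ is then $\chi_X$.

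The ribbon condition $\theta_{\KK\otimes X^\vee}=\KK\otimes\theta_X^\vee$ gives $\theta_\KK=\id$ for $X=I$, and then $\chi_{X^\vee}\theta_{X^\vee}=\theta_X^\vee$ for all $X\in Z(\Sc)$. This says that $(I,\chi)$ is a ribbon dualizing object of $Z(\Sc)$. By uniqueness, $\alpha\cong I$, a contradiction.
\end{example}

Finally, we show that the uniqueness in Theorem~\ref{thmclass} does not extend to all finite categories covered by Theorem~\ref{thmmain}.

\begin{example}[Failure of uniqueness]\label{exnonunique}
Let $B=k[x]/(x^2)$ and $A=B\times B$, with central idempotents $e_1,e_2$. Since $A$ is a symmetric Frobenius algebra, the finite-dimensional $A$-bimodules that are projective on each side form a pivotal category. Let $\A$ be the following subcategory. Its objects are the finite direct sums of $I=A$ and the indecomposable bimodules $F_{ij}=e_iA\otimes_kAe_j$. Between these five objects we allow all bimodule maps, except that
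\[ \End_\A(I):=k\cdot1+\operatorname{rad}A. \]
A composite $A\to F_{ij}\to A$ lies in $\operatorname{rad}A$, because $e_1A$ and $e_2A$ are not summands of $F_{ij}$. So $\A$ is closed under composition. It is closed under $\otimes$ and contains the duality morphisms, with $F_{ij}^\vee\cong F_{ji}$. All five endomorphism algebras are local. Hence Example~\ref{exday} applies and gives a finite pivotal Grothendieck-Verdier category $\C$ with enough dualizable projectives.

Put $\deg I=0$ and $\deg F_{ij}=i-j$. This defines a monoidal grading $\C=\C_{-1}\oplus\C_0\oplus\C_1$. For $i\ne j$, the component $\C_{i-j}$ is the category of $(e_iA,Ae_j)$-bimodules, and an object $M$ of this component satisfies
\[ F_{jj}\otimes M=0,\qquad M\otimes F_{jj}\cong M\otimes_kB. \]
A central object $Z$ has $Z\otimes F_{jj}\cong F_{jj}\otimes Z$. Comparing degrees, we conclude that $Z$ lies in $\C_0$.

For $\lambda\in k^\times$, let $\chi_\lambda$ be the monoidal automorphism of $\id_\C$ that acts on $\C_d$ by $\lambda^d$. Then $L_\lambda:=(I,\chi_\lambda)$ is an invertible object of $Z(\C)$. Its double braiding with $Z\in Z(\C)$ is $(\chi_\lambda)_Z=\id_Z$, so it is transparent. Since $\tau$ vanishes on $\C_{\pm1}$, equation \eqref{defr} gives $\theta_{L_\lambda}=\id$. An isomorphism $L_\lambda\to L_\mu$ is a unit $z$ of the local algebra $\End_\A(I)$ that satisfies in particular
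\[ \lambda\,(F_{21}\otimes z)=\mu\,(z\otimes F_{21}). \]
Reducing modulo the radical of $\End(F_{21})$ gives $\lambda=\mu$. By \eqref{torsor}, the objects $L_\lambda\otimes\KK$ with $\lambda\in k^\times$ are therefore pairwise non-isomorphic ribbon dualizing objects for the same balancing on $Z(\C)$.
\end{example}

\end{document}
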